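\documentclass{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[subsection]{Example}

\newcommand{\F}{\mathbf{F}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ord}{ord}

\title{Abelian Surfaces Congruent Modulo Five and Seven}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11G10, 11F80; 14H30, 14H40}

\begin{document}

\begin{abstract}
For $p=5$ and $p=7$, we construct infinitely many pairs of abelian surfaces over~$\Q$ which have isomorphic $p$-torsion, have geometric endomorphism ring~$\Z$, and are not isogenous over~$\Qbar$.
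\end{abstract}

\maketitle

\section{Introduction}

Let $A$ and $B$ be abelian varieties over $\Q$. We call them \emph{$p$-congruent} if $A[p]\simeq B[p]$ as Galois modules. An isogeny of degree prime to $p$ gives a congruence, and a question going back to Mazur~\cite{Mazur} asks what other congruences there are. For elliptic curves, infinitely many are known when $p\le 13$; see Rubin--Silverberg~\cite{RS}, Halberstadt--Kraus~\cite{HK}, and Fisher~\cite{F11,F13}. Products of these curves are congruent abelian surfaces, and congruences involving surfaces with real multiplication are studied by Frengley and Laird~\cite{FL}. Here we consider surfaces which are \emph{typical}, meaning that $\End_{\Qbar}(A)=\Z$.

The principally polarized surfaces with given $p$-torsion are parametrized by twists of the Siegel threefold $\mathcal{A}_2(p)$. For $p\le3$ these twists are unirational, so congruences are plentiful. For $p=3$ this is shown in~\cite{BCGP} and made explicit in~\cite{CCR}. Once $p\ge5$, the threefold is of general type~\cite{HS}, and some representations with cyclotomic similitude character come from no abelian surface at all~\cite{Chi}. This leaves the question of whether there is any prime $p\ge 5$ with infinitely many $p$-congruences between non-isogenous typical surfaces. A congruence survives a simultaneous quadratic twist, so the pairs should be counted over $\Qbar$. We know of no earlier construction of such an infinite family. In this note we give one for each of the first two primes.

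\begin{theorem}\label{main}
Let $p=5$ or $p=7$. There is an infinite sequence of pairs $(A,B)$ of abelian surfaces over $\Q$ such that:
\begin{enumerate}
\item $A[p]\simeq B[p]$, and the image of Galois on this module is $\GSp_4(\F_p)$.
\item $A$ and $B$ are typical, and are not isogenous over $\Qbar$.
\item The surfaces $A$ are Jacobians of genus two curves over $\Q$, no two of which are isogenous over $\Qbar$.
\end{enumerate}
When $p=5$, the surfaces $B$ may be taken to be Jacobians as well.
\end{theorem}

We do not claim that $B$ has a principal polarization when $p=7$, and we prove nothing for $p\ge 11$.

Both surfaces are cut out of the Jacobian of one Galois cover of $\PP^1$ with four branch points. They correspond to characters of degrees $p-1$ and $p+1$, whose difference is congruent modulo $p$ to a combination of characters that do not occur in the Jacobian. Comparing the cohomology of congruent local systems is a familiar device for hypergeometric families; see for instance Darmon~\cite{Darmon}. It gives a congruence only up to semisimplification. We then compute the mod-$p$ image for one member of each family, using the following result of Arias-de-Reyna, Dieulefait, and Wiese~\cite[Theorem~1.1]{ADW}, which we state in the case we need.

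\begin{theorem}\label{adw}
Let $p\ge5$, and let $H\subset\GSp_4(\F_p)$ contain a non-trivial transvection. Then $H$ is reducible, or $H$ permutes two orthogonal non-degenerate planes, or $H$ contains $\Sp_4(\F_p)$.
\end{theorem}

\section{Constructing the congruence}

Let $k$ be a field of characteristic zero, and let $f=N/M\in k(x)$ have degree $p$, with $N$ and $M$ monic of degrees $p$ and $p-4$. We say that $f$ is \emph{admissible} if it has exactly four branch points $0,\infty,c,d$, with the cycle types below, and if $N-TM$ has Galois group $G$ over both $k(T)$ and $\overline{k}(T)$.
\begin{center}
\begin{tabular}{|l|l|l|l|l|}
\hline
$p$ & $G$ & $0$ & $\infty$ & $c$ and $d$\\
\hline
$5$ & $S_5$ & $(3,2)$ & $(4,1)$ & $(2,1,1,1)$\\
$7$ & $\GL_3(\F_2)$ & $(3,3,1)$ & $(4,2,1)$ & $(2,2,1,1,1)$\\
\hline
\end{tabular}
\end{center}
The points $c$ and $d$ may be conjugate over $k$. Let $W$ be the monic polynomial of degree $p-3$ whose roots are the critical points above $c$ and $d$. Then
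\begin{equation}\label{sextic}
(N-cM)(N-dM)=W^2S
\end{equation}
for a monic squarefree sextic $S\in k[x]$. Let $C$ be the curve $y^2=S(x)$, and let $A=\Jac(C)$.

To define $B$, adjoin $z=\sqrt{(T-c)(T-d)}$ to the splitting field of $N-TM$, and let $D$ be the corresponding smooth projective curve. The group $\GL_3(\F_2)$ is simple, and the sign character of $S_5$ is ramified at $0$. Hence $D\to\PP^1$ is a geometrically connected Galois cover with group $\Gamma=G\times\{\pm1\}$. Let $\eps$ be the non-trivial character of the second factor. For an irreducible character $\chi$ of $G$, put
$$H_\chi=\bigl(H^1(D_{\overline{k}},\Qbar_p)\otimes\chi\eps\bigr)^{\Gamma}.$$
By the Chevalley--Weil formula, $\dim H_\chi+2\chi(1)$ is the sum, over the four branch points, of the codimensions of the inertia invariants in $\chi\eps$.

Let $1+\phi$ be the permutation character of $G$. For $p=5$, let $\psi=\wedge^2\phi$ and $\theta=\phi\otimes\sgn$. For $p=7$, let $\psi$ be the Steinberg character of degree $8$, and let $\theta,\overline{\theta}$ be the characters of degree $3$. The codimensions are as follows.
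\begin{center}
\begin{tabular}{|l|l|c|cccc|c|}
\hline
$p$ & $\chi$ & $\chi(1)$ & $0$ & $\infty$ & $c$ & $d$ & $\dim H_\chi$\\
\hline
$5$ & $1$ & 1 & 0&0&1&1 & 0\\
 & $\phi$ & 4 & 3&3&3&3 & 4\\
 & $\psi$ & 6 & 5&5&3&3 & 4\\
 & $\theta$ & 4 & 3&3&1&1 & 0\\
 & $\sgn$ & 1 & 1&1&0&0 & 0\\
\hline
$7$ & $1$ & 1 & 0&0&1&1 & 0\\
 & $\phi$ & 6 & 4&4&4&4 & 4\\
 & $\psi$ & 8 & 6&6&4&4 & 4\\
 & $\theta,\overline{\theta}$ & 3 & 2&2&1&1 & 0\\
\hline
\end{tabular}
\end{center}
The function field of $C$ is $k(x,z)$, which corresponds to the permutation character $(1+\phi)(1+\eps)$. Since $k(x)$ has genus zero and $H_1=0$, the $H^1$ of $A$ is $H_\phi$. The representation $\psi\eps$ can be realized over $\Q$, so it corresponds to a matrix algebra factor of $\Q[\Gamma]$. Let $B\subset\Jac(D)$ be the image of a non-zero integral multiple of a primitive idempotent in this factor. The $H^1$ of $B$ is $H_\psi$, so $B$ is an abelian surface over $k$.

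Now let $k=\Q$. Call a prime $\ell\nmid|\Gamma|$ \emph{good} for $f$ if $N$ and $M$ are $\ell$-integral and coprime modulo $\ell$, and the four branch points remain distinct modulo $\ell$. All but finitely many primes are good. We write $a_q$ for the trace of Frobenius over $\F_q$.

\begin{lemma}\label{trace}
Let $q$ be a power of a good prime $\ell$, and let $\eta$ be the quadratic character of $\F_q^\times$. Put $\kappa=5$ if $p=5$ and $\kappa=7/2$ if $p=7$. Then $A$ and $B$ have good reduction at $\ell$, and
$$a_q(A)-a_q(B)=\kappa\sum_{\tau}\eta\bigl((\tau-c)(\tau-d)\bigr),$$
where $\tau$ runs over the elements of $\F_q$ for which $N-\tau M$ is irreducible over $\F_q$. In particular, $A[p]$ and $B[p]$ have isomorphic semisimplifications.
\end{lemma}

\begin{proof}
The reduction of $f$ is separable of degree $p$. So the discriminant of $N-TM$ is an $\ell$-adic unit times a product of powers of $T$ and $(T-c)(T-d)$. The cover $D$ therefore extends to an \'etale cover of the complement of the branch divisor in $\PP^1_{\Z_\ell}$. That divisor is \'etale over $\Z_\ell$, so Abhyankar's lemma gives good reduction of $D$, and hence of $A$ and $B$.

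Since $\chi\eps$ is irreducible and non-trivial, the Lefschetz formula shows that the trace of Frobenius on $H_\chi$ is
$$-\sum_{\tau\in\PP^1(\F_q)}(\chi\eps)(\mathrm{Frob}_\tau),$$
where at a branch point one averages over the Frobenius coset of inertia. Consider the class function
$$\delta=\begin{cases}1-\phi+\psi-\theta+\sgn, & p=5,\\ 1-\phi+\psi-\tfrac12(\theta+\overline{\theta}), & p=7.\end{cases}$$
The character table shows that $\delta$ equals $\kappa$ on $p$-cycles and vanishes elsewhere. A $p$-cycle normalizes no cyclic subgroup of $G$ of order $2$, $3$, $4$, or $6$, so the branch points contribute nothing to $\sum_\tau(\delta\eps)(\mathrm{Frob}_\tau)$. This sum is thus the right hand side of the formula. It is also the left hand side, because $H_\chi=0$ for every constituent of $\delta$ other than $\phi$ and $\psi$.

It follows that $a_q(A)\equiv a_q(B)\bmod p$ for every power $q$ of $\ell$. As $p>4$, Newton's identities show that the characteristic polynomials of Frobenius agree modulo $p$. The last claim follows from the theorems of Chebotarev and Brauer--Nesbitt.
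\end{proof}

It remains to write down admissible functions.

\subsection{\texorpdfstring{$p=5$}{p=5}}
For $t\ne0,1$, let
$$f_t=\frac{x^3(x-1)^2}{x-t}.$$
The critical points other than $0,1,\infty$ are the roots of $4x^2-(5t+2)x+3t$. Suppose that their images $c$ and $d$ are distinct. Then the monodromy group is transitive of prime degree and contains a transposition, so it is $S_5$ and $f_t$ is admissible. For $t=4/3$ the critical values are $-4/81$ and $81/16$. Hence $f_t$ is admissible outside a finite set of algebraic values of $t$.

\subsection{\texorpdfstring{$p=7$}{p=7}}
Let
$$f_u=\frac{(x-u)^3(x-v)^3(x-w)}{x^2(x-1)},\qquad v=\frac{(1-u)^2}{1-3u},\qquad w=\frac{4u^3}{3u-1}.$$
Put $u'=(1-u)/(1+u)$, and let $v',w'$ be the corresponding values of $v,w$. Families of septics with group $\GL_3(\F_2)$ are well known~\cite{Malle}. We check the group of this one by writing down the incidence correspondence between points and lines of the Fano plane, in the manner of~\cite{CC}.

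\begin{lemma}\label{septic}
Suppose that $0,1,u,v,w$ are finite and distinct, and likewise $0,1,u',v',w'$. If $f_u$ has more than three branch points, then it is admissible. These conditions exclude only a finite set of algebraic values of $u$.
\end{lemma}

\begin{proof}
With $m=1-3u$ and $n=(1+u)^2(1-2u)$, set
\begin{align*}
F_u(x,y)={}&4u^3(1-u)^3(x-1)(y-1)\\
&+xy\bigl(2m^2x(x-1)+2mn(x-1)(y-1)+n^2y(y-1)\bigr).
\end{align*}
This defines a curve $X$ of bidegree $(3,3)$ in $\PP^1\times\PP^1$. Substitution gives the following fibres.
\begin{center}
\begin{tabular}{|l|c|c|c|c|c|c|}
\hline
$y$ & $w'$ & $u'$ & $v'$ & $1$ & $0$ & $\infty$\\
\hline
Roots in $x$ & $u,u,u$ & $u,v,w$ & $u,v,v$ & $0,0,1$ & $1,\infty,\infty$ & $0,\infty,\infty$\\
\hline
\end{tabular}
\end{center}
Since $(1+u)^6F_{u'}(y,x)=8F_u(x,y)$, the table remains valid after exchanging $x$ with $y$ and primed with unprimed letters. In particular, $(u,w')$ is a smooth point of $X$ at which the projection to the $y$-line is totally ramified. As $F_u$ has no factor depending only on $y$, the curve $X$ is geometrically integral.

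The zeros and poles of $f_u(x)$ and $f_{u'}(y)$ on $X$ lie at the points $(x_0,y_0)$ in the table. At such a point, let $i$ be the multiplicity of $x_0$ in $F_u(x,y_0)$, and let $j$ be that of $y_0$ in $F_u(x_0,y)$. In every case $\min(i,j)=1$ or $i=j=2$. The local Newton polygon is then a single segment, so $i\ord(x-x_0)=j\ord(y-y_0)$ on each branch, with the usual convention at infinity. The table also shows that
$$\ord_{x_0}(f_u)/i=\ord_{y_0}(f_{u'})/j.$$
Thus the two functions have the same divisor on the normalization of $X$, and $f_u(x)=\gamma f_{u'}(y)$ on $X$ for some $\gamma\in k^\times$.

Consequently $N-TM$ acquires the cubic factor $F_u$ over the degree seven extension of $k(T)$ given by $T=\gamma f_{u'}(y)$. Its Galois group over $k(T)$ therefore has an orbit of size at most seven on triples of roots, and does not contain $A_7$. Its group over $\overline{k}(T)$ is transitive and contains an element of order four. The transitive subgroups of $S_7$ are $S_7$, $A_7$, $\GL_3(\F_2)$, and groups of order dividing $42$, so both groups are $\GL_3(\F_2)$.

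The points $0$ and $\infty$ account for $8$ of the total ramification $12$ of $f_u$. An involution of $\GL_3(\F_2)$ contributes $2$, and any other non-trivial element contributes at least $4$. So either $f_u$ is admissible or it has three branch points. There are only finitely many three point covers of degree seven up to isomorphism. Each arises from finitely many $u$, because the poles determine the coordinate $x$.
\end{proof}

\section{Determining the image}

Let $f\in\Q(x)$ be admissible. A transvection appears when $c$ and $d$ collide.

\begin{lemma}\label{transvection}
Let $r>7$ be a prime at which $N$ and $M$ are integral and have coprime reductions. Suppose that $c$ and $d$ are $r$-adic units, and that $m=v_r((c-d)^2)$ is positive and prime to $p$. Then inertia at $r$ contains an element acting on $A[p]$ as a non-trivial transvection.
\end{lemma}

\begin{proof}
We work over the strict henselization of $\Z_r$, and denote reduction by a bar. Write
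$$\overline{N}-\overline{c}\,\overline{M}=\prod_i(x-\xi_i)^{e_i}$$
with the $\xi_i$ distinct. None of them is a zero or pole of $\overline{f}$. By~\eqref{sextic}, every root of $\overline{W}$ is one of the $\xi_i$. We have $f'/f=4W/R$, where $R$ is the monic radical of $NM$, so $\overline{W}$ vanishes to order exactly $e_i-1$ at $\xi_i$. Hence $\overline{S}=\prod(x-\xi_i)^2$. There are therefore three points $\xi_i$, and $e_1+e_2+e_3=p$.

The model $y^2=S(x)$ is thus semistable, and its special fibre consists of two lines meeting in three nodes. Let $m_1,m_2,m_3$ be their thicknesses. The map $(T,z)=(f(x),Wy/M)$ sends each node to the node of the conic $z^2=(T-c)(T-d)$, which has thickness $m$. Choose local equations $ab=r^m$ for the latter and $a'b'=r^{m_i}$ for the $i$th node. The function $a$ divides a power of $r$. It vanishes identically on one branch of the special fibre, and vanishes to order $e_i$ at the node on the other. After relabelling, it is therefore a unit times $(a')^{e_i}$, and similarly $b$ is a unit times $(b')^{e_i}$. Hence $m=e_im_i$.

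The monodromy pairing on the dual graph has Gram matrix
$$\begin{pmatrix}m_1+m_3&m_3\\ m_3&m_2+m_3\end{pmatrix},$$
whose determinant is $m^2(e_1+e_2+e_3)/(e_1e_2e_3)=m^2p/(e_1e_2e_3)$. Since $p\nmid m$, this matrix has rank one modulo $p$. By the Picard--Lefschetz formula~\cite[Expos\'e~IX]{SGA7}, a generator $\sigma$ of tame inertia acts unipotently on $A[p]$, and $\sigma-1$ has the same rank.
\end{proof}

At a prime $\ell\neq p$ of good reduction, write the characteristic polynomial of Frobenius of $A$ as $P_\ell(X)=X^2h_\ell(X+\ell/X)$, with $h_\ell$ monic and quadratic.

\begin{lemma}\label{image}
Suppose that the image of Galois on $A[p]$ contains a non-trivial transvection, and that:
\begin{enumerate}
\item For some $\ell$, the polynomial $h_\ell$ is irreducible modulo $p$ and $p\nmid a_\ell(A)$.
\item For some $\ell$, the polynomial $P_\ell\bmod p$ has an irreducible factor $X^2-aX+\ell$ of multiplicity one.
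\end{enumerate}
Then the image is $\GSp_4(\F_p)$.
\end{lemma}

\begin{proof}
The Frobenius element in (1) preserves no line, hyperplane, or non-degenerate plane, since any of these would give a root of $h_\ell$ in $\F_p$. It does not interchange two complementary planes, since its trace is non-zero. If the Frobenius element in (2) preserved a Lagrangian plane, then $P_\ell$ would be a product of two quadratics whose roots correspond under $\alpha\mapsto\ell/\alpha$, and the given factor would occur twice. Now apply Theorem~\ref{adw} and the surjectivity of the cyclotomic character.
\end{proof}

\begin{lemma}\label{typical}
Suppose that the image of Galois on $A[p]$ is $\GSp_4(\F_p)$. Then $A[p]\simeq B[p]$, and both surfaces are typical. If moreover $a_\ell(A)\ne\pm a_\ell(B)$ for some good prime $\ell$, then $A$ and $B$ are not isogenous over $\Qbar$. The same holds with $B$ replaced by any $\Q$-isogenous surface.
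\end{lemma}

\begin{proof}
Since $A[p]$ is irreducible, Lemma~\ref{trace} gives $A[p]\simeq B[p]$. Irreducibility also shows that the pairing on $T_pB$ attached to a polarization is a scalar multiple of a perfect pairing. For $p\ge5$, a closed subgroup of $\Sp_4(\Z_p)$ which surjects onto $\Sp_4(\F_p)$ is the whole group~\cite{Serre}. Applying this to closed commutator subgroups, we find that the images of Galois on $T_pA$ and $T_pB$ contain $\Sp_4(\Z_p)$. Only scalars commute with an open subgroup of this group, so $A$ and $B$ are typical.

If they are isogenous over $\Qbar$, then Galois acts on $\Hom_{\Qbar}(A,B)\simeq\Z$ through a character of order at most two. Then $B$ is $\Q$-isogenous to a quadratic twist of $A$, and $a_\ell(A)=\pm a_\ell(B)$ whenever both have good reduction. We have used only the isogeny class of $B$.
\end{proof}

\section{Examples}

\begin{example}\label{ex5}
Let $p=5$ and $t=4/3$. Then $c=-4/81$ and $d=81/16$, so $d-c=5^3\cdot53/6^4$. The curve $C$ is
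$$y^2=3(27x^3-18x^2-9x-4)(4x^3+4x^2+7x+12).$$
Lemma~\ref{transvection} applies with $r=53$ and $m=2$.
\end{example}

\begin{example}\label{ex7}
Let $p=7$ and $u=1/4$, so that $(v,w)=(9/4,-1/4)$ and $(u',v',w')=(3/5,-1/5,27/25)$. Rescaling $x$ and $T$ does not change $A$ or $B$, and we work with
$$f(x)=256f_{1/4}(x/4)=\frac{(x-1)^3(x-9)^3(x+1)}{x^2(x-4)}.$$
Here $4W=4x^4-27x^3+46x^2+49x+72$ and
$$(T-c)(T-d)=T^2+\frac{40747}{256}T+972000,\qquad (c-d)^2=-\frac{29^4\cdot71^3}{2^{16}}.$$
So $f$ is admissible by Lemma~\ref{septic}. The curve $C$ is
$$y^2=(x^2-19x+108)(16x^4-408x^3+2771x^2-1422x+243).$$
Lemma~\ref{transvection} applies with $r=71$ and $m=3$.
\end{example}

\begin{theorem}\label{examples}
In both examples, the pair $(A,B)$ has properties (1) and (2) of Theorem~\ref{main}.
\end{theorem}

\begin{proof}
The two curves have the following point counts.
\begin{center}
\begin{tabular}{|c|c|c|c|c|l|}
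\hline
$p$ & $\ell$ & $\#C(\F_\ell)$ & $\#C(\F_{\ell^2})$ & $a_\ell(A)$ & $h_\ell(Y)$\\
\hline
$5$ & $7$ & $7$ & $53$ & $1$ & $Y^2-Y-12$\\
 & $11$ & $9$ & $133$ & $3$ & $Y^2-3Y-12$\\
\hline
$7$ & $11$ & $16$ & $134$ & $-4$ & $Y^2+4Y-8$\\
 & $13$ & $18$ & $198$ & $-4$ & $Y^2+4Y-4$\\
\hline
\end{tabular}
\end{center}
Condition (1) of Lemma~\ref{image} holds with $\ell=11$, since $57$ is not a square modulo $5$ and $48$ is not a square modulo $7$. For condition (2), we have
\begin{align*}
P_7&\equiv(X^2+X+2)(X+1)(X+2)\bmod 5,\\
P_{13}&\equiv(X^2+X+6)(X^2+3X+6)\bmod 7
\end{align*}
in the two cases, and the first factor is irreducible each time. So both images are $\GSp_4(\F_p)$.

In Example~\ref{ex5}, the prime $7$ is good, and $N-\tau M$ is irreducible over $\F_7$ exactly for $\tau=1,3,4$. The corresponding terms in Lemma~\ref{trace} are $-1,1,-1$. Hence
\begin{equation}\label{traces5}
a_7(A)=1,\qquad a_7(B)=6.
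\end{equation}
In Example~\ref{ex7}, the prime $11$ is good, and the irreducible fibres over $\F_{11}$ are at $\tau=1,2,4,7,8,10$. The terms are $1,-1,1,-1,-1,-1$. Hence
\begin{equation}\label{traces7}
a_{11}(A)=-4,\qquad a_{11}(B)=3.
\end{equation}
Lemma~\ref{typical} completes the proof.
\end{proof}

\subsection{Varying the parameter}\label{vary}
We now prove Theorem~\ref{main}, apart from its last sentence. The surfaces $A$ form an abelian scheme over an open subset of the $t$-line or $u$-line containing the example. By Theorem~\ref{examples}, the generic fibre has mod-$p$ image $\GSp_4(\F_p)$. Hilbert's irreducibility theorem is compatible with congruence conditions~\cite[Chapter~3]{Topics}. So the image is $\GSp_4(\F_p)$ for infinitely many admissible rational parameters with $t\equiv4/3\bmod7$, respectively $u\equiv1/4\bmod11$. For these parameters, the function has the same reduction as in the example, so \eqref{traces5}, respectively \eqref{traces7}, still holds. Lemma~\ref{typical} gives properties (1) and (2).

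For (3), we first show that the family of curves $C$ is not isotrivial. There are finitely many covers of degree $p$ with given branch points, and in both families the orders of the zeros and poles determine the coordinate $x$. So the ratio $c/d$ is not constant, and over $\Qbar$ it takes all but finitely many values. Let $r$ be the prime used in the example, and choose an admissible member for which $c/d$ is an integer congruent to $2$ modulo $r$. After rescaling $T$, its branch points are distinct modulo $r$. Since $r\nmid|\Gamma|$, Grothendieck's specialization theorem~\cite[Expos\'e~XIII]{SGA1} shows that $D$, and hence $A$, has potentially good reduction above $r$. The surface in the example has toric reduction at $r$, so the two are not geometrically isomorphic.

Our infinite set of parameters thus gives infinitely many curves up to isomorphism over $\Qbar$. A typical surface has at most one principal polarization, so by Torelli's theorem it also gives infinitely many surfaces $A$ up to isomorphism over $\Qbar$. As in Lemma~\ref{typical}, two typical surfaces over $\Q$ which are geometrically isogenous are $\Q$-isogenous up to quadratic twist. A $\Q$-isogeny class contains finitely many isomorphism classes~\cite{Faltings}. Hence the surfaces $A$ lie in infinitely many geometric isogeny classes, and we keep one from each class.

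\subsection{Pairs of Jacobians}
Finally, let $p=5$. Let $E$ be the quotient of $D$ by $S_2\times S_3\times\{\pm1\}$. It parametrizes the quadratic factors $x^2-sx+q$ of $N-TM$. Eliminating $T$ gives
$$(t+2s-2)q^2-(s-1)\bigl(s^2+(3t-1)s-t\bigr)q+ts^2(s-1)^2=0.$$
Taking the discriminant in $q$, we see that for all but finitely many $t$ the curve $E$ has genus one and equation $y^2=Q(s)$, where
$$Q(s)=s^4-2(t+1)s^3+(5t^2+1)s^2-2t(3t-1)s+t^2.$$

Let $Y\to E$ be the double cover defined by the product of $\eps$ and the sign character of $S_3$, and let $P$ be its Prym variety. The induction of $1\boxtimes\sgn$ from $S_2\times S_3$ to $S_5$ is $\psi+\theta$, and $H_\theta=0$. So $P$ is $\Q$-isogenous to $B$. In particular, $Y$ has genus three and the cover is ramified. The polarization which $P$ inherits from $\Jac(Y)$ then has kernel isomorphic to $\Jac(E)[2]$; see~\cite{Mumford}.

Now put
$$t=\frac{(\lambda+1)^2}{\lambda(\lambda^2-2\lambda+5)},\qquad b=\frac{t(\lambda^2+1)}{2\lambda}.$$
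The quadratic polynomial $\bigl(s^2-(t+1)s+b\bigr)^2-Q(s)$ then has discriminant zero. So for all but finitely many $\lambda\in\Q$, the roots of $Q$ have a Galois-stable partition into two pairs, and $\Jac(E)$ has a rational point of order two. The corresponding subgroup of the kernel of the polarization is cyclic, hence isotropic. The quotient $B'$ of $P$ by this subgroup is therefore principally polarized over $\Q$.

The extension $\Q(\lambda)/\Q(t)$ has degree three, and the perfect group $\Sp_4(\F_5)$ has no proper subgroup of index at most three. So the generic mod-$5$ image is still $\GSp_4(\F_5)$ over $\Q(\lambda)$. Moreover, $\lambda\equiv4\bmod7$ implies $t\equiv4/3\bmod7$. The argument of \S\ref{vary} now applies to the pairs $(A,B')$ over the $\lambda$-line. A typical principally polarized surface over $\Q$ is the Jacobian of a genus two curve over $\Q$, and this completes the proof of Theorem~\ref{main}.\qed

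\begin{thebibliography}{BCGP21}

\bibitem[ADW16]{ADW} S.~Arias-de-Reyna, L.~Dieulefait, and G.~Wiese, \emph{Classification of subgroups of symplectic groups over finite fields containing a transvection}, Demonstr. Math. \textbf{49} (2016), 129--148.

\bibitem[BCGP21]{BCGP} G.~Boxer, F.~Calegari, T.~Gee, and V.~Pilloni, \emph{Abelian surfaces over totally real fields are potentially modular}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{134} (2021), 153--501.

\bibitem[CC99]{CC} P.~Cassou-Nogu\`es and J.-M. Couveignes, \emph{Factorisations explicites de $g(y)-h(z)$}, Acta Arith. \textbf{87} (1999), 291--317.

\bibitem[CCR20]{CCR} F.~Calegari, S.~Chidambaram, and D.~P. Roberts, \emph{Abelian surfaces with fixed $3$-torsion}, ANTS XIV, Open Book Ser., vol.~4, 2020, 91--108.

\bibitem[Chi24]{Chi} S.~Chidambaram, \emph{Mod-$p$ Galois representations not arising from abelian varieties}, J. Number Theory \textbf{259} (2024).

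\bibitem[Dar00]{Darmon} H.~Darmon, \emph{Rigid local systems, Hilbert modular forms, and Fermat's last theorem}, Duke Math. J. \textbf{102} (2000), 413--449.

\bibitem[Fal83]{Faltings} G.~Faltings, \emph{Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern}, Invent. Math. \textbf{73} (1983), 349--366.

\bibitem[Fis14]{F11} T.~Fisher, \emph{On families of $7$- and $11$-congruent elliptic curves}, LMS J. Comput. Math. \textbf{17} (2014), 536--564.

\bibitem[Fis19]{F13} T.~Fisher, \emph{On families of $13$-congruent elliptic curves}, preprint, 2019.

\bibitem[FL26]{FL} S.~Frengley and D.~Laird, \emph{Modular abelian surfaces of small conductor with nontrivial Tate--Shafarevich groups}, arXiv:2602.19813.

\bibitem[HK03]{HK} E.~Halberstadt and A.~Kraus, \emph{Sur la courbe modulaire $X_E(7)$}, Experiment. Math. \textbf{12} (2003), 27--40.

\bibitem[HS02]{HS} K.~Hulek and G.~K. Sankaran, \emph{The geometry of Siegel modular varieties}, Adv. Stud. Pure Math., vol.~35, 2002, 89--156.

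\bibitem[Mal00]{Malle} G.~Malle, \emph{Multi-parameter polynomials with given Galois group}, J. Symbolic Comput. \textbf{30} (2000), 717--731.

\bibitem[Maz78]{Mazur} B.~Mazur, \emph{Rational isogenies of prime degree}, Invent. Math. \textbf{44} (1978), 129--162.

\bibitem[Mum74]{Mumford} D.~Mumford, \emph{Prym varieties I}, Contributions to analysis, Academic Press, 1974, 325--350.

\bibitem[RS95]{RS} K.~Rubin and A.~Silverberg, \emph{Families of elliptic curves with constant mod $p$ representations}, Elliptic curves, modular forms, and Fermat's last theorem, International Press, 1995, 148--161.

\bibitem[Ser92]{Topics} J.-P. Serre, \emph{Topics in Galois theory}, Jones and Bartlett, 1992.

\bibitem[Ser00]{Serre} J.-P. Serre, \emph{Lettre \`a Marie-France Vign\'eras du 10/2/1986}, \OE uvres, vol.~IV, no.~137, Springer, 2000.

\bibitem[SGA1]{SGA1} A.~Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental}, Lecture Notes in Math., vol.~224, Springer, 1971.

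\bibitem[SGA7]{SGA7} A.~Grothendieck, \emph{Groupes de monodromie en g\'eom\'etrie alg\'ebrique I}, Lecture Notes in Math., vol.~288, Springer, 1972.

\end{thebibliography}

\end{document}
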